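\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ihom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\LAlb}{\operatorname{LAlb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Sm}{\operatorname{Sm}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
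\newcommand{\cT}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{On the derived Albanese functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri-Viale and Kahn proved that, with rational coefficients, the functor from the derived category of $1$-motives to effective geometric motives has a left adjoint. We give a short proof by effacing cohomology classes. It uses no alterations, no duality and no computation of Ext groups, and the full faithfulness of the functor comes out as a corollary. We then recover their formula for the adjoint and their integral refinement.

\medskip
\noindent{\sc R\'esum\'e.} Nous donnons une preuve courte, par effacement de classes de cohomologie, du th\'eor\`eme de Barbieri-Viale et Kahn sur le foncteur d'Albanese d\'eriv\'e.
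\end{abstract}
\maketitle

\section*{Introduction}

A Deligne $1$-motive over a perfect field $k$ is a complex of commutative group schemes, and these are sheaves with transfers. Whence a functor
\[\Tot:D^b(\M\otimes\Q)\to \DM_\gm^\eff(k,\Q),\]
whose full faithfulness was announced by Voevodsky \cite{V} and proved by Orgogozo \cite{O}. The main result of Barbieri-Viale and Kahn \cite[Th.~6.2.1 and Cor.~6.2.2]{BK} is the following.

\begin{mainthm}
The functor $\Tot$ has a left adjoint $\LAlb^\Q$. The unit of the adjunction is the biduality map $a_M:M\to D^2M$, where $D=\ihom(-,\Q(1))$.
\end{mainthm}

Our aim is to give a simpler proof (Theorems \ref{adj} and \ref{bidual}). By Mayer--Vietoris, it is enough to define the adjoint on smooth schemes $U$ so small that all line bundles on $U_{\bar k}$ are algebraically trivial. The Albanese variety of $U$ has the required property in degree $0$, by definition. To get the other degrees, it suffices to kill each higher cohomology class of $U$ by enlarging the $1$-motive of coefficients. The only serious case is that of a line bundle $\cL_c\otimes\cL_{c'}^{-1}$, where $\cL$ is a family parametrised by a curve $C$. It dies in the Jacobian of the nodal curve obtained by glueing $c$ to $c'$.

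\bigskip

Let us compare this with the earlier proofs. In \cite{BK}, one starts from the full embedding and shows that $DM$ lies in its image. This rests on Picard varieties, on de Jong's alterations and on a theory of $1$-motivic sheaves, whose stability under extensions is proved by Breen's method. Vologodsky \cite[Th.~1]{Vo} and, in a dual form, Vaish \cite{Va} obtain the adjoint from motives of smooth projective varieties; the reduction to these again takes resolution of singularities or alterations.

The closest work is that of Ayoub and Barbieri-Viale \cite[\S 2.4]{AB}. They study non-constructible $1$-motivic sheaves, extend the Albanese functor to all sheaves with transfers, and derive it. The use of schemes with trivial N\'eron--Severi group, and the value of the adjoint on them, are due to them. What we add is that effacement gives the universal property directly in $D^b(\M\otimes\Q)$. No auxiliary category is then needed, and nothing has to be known in advance about Ext groups of $1$-motives or of group schemes. In particular, the theorem of Voevodsky and Orgogozo becomes a corollary. The effacement criterion itself goes back to Grothendieck (see \cite[2.2.1]{T} and \cite[3.1.16]{BBD}).

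\subsection*{General assumptions and notations}
The field $k$ is perfect, with algebraic closure $\bar k$ and exponential characteristic $p$. Objects of $\Sm(k)$ are smooth, separated and of finite type, and $\pi_0(X)$ is the \'etale $k$-scheme of components of $X$. Curves need not be connected. A $1$-motive $N=[L\to G]$ has its lattice in degree $0$ and its semi-abelian variety in degree $1$. To \emph{generate} means to generate as a thick triangulated subcategory.

\subsection*{A small reading guide}
Section \ref{s1} states the background. The whole construction of the adjoint is in Section \ref{s2}. Section \ref{s3} deduces full faithfulness and the formula $D^2$, which completes the proof of the theorem. Section \ref{s4} is a complement on the $\Z[1/p]$-integral statements of \cite{BK}. We take from \cite{BK} the definitions needed to formulate those statements, including the exact structure on $\M[1/p]$, and otherwise use none of its results.

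\section{Recollections}\label{s1}

\subsection{Motives and $1$-motives}\label{mot}
Write $\DM(k)$ for $\DM_-^\eff(k,\Q)$. The geometric motives form the subcategory $\DM_\gm^\eff(k,\Q)$ generated by the $M(X)$ for $X\in\Sm(k)$; it is denoted by $\DM_\gm^\eff\boxtimes\Q$ in \cite{BK}. Let $\cT$ be the subcategory generated by motives of smooth curves. There are Mayer--Vietoris triangles, $\Q(1)=\G_m\otimes\Q[-1]$, and
\[\Hom(M(X),\cF[i])=H^i(X,\cF)\]
for a bounded complex $\cF\in\DM(k)$. The right hand side may be computed in the Zariski, Nisnevich or \'etale topology \cite[4.1, 14.16, 14.23]{MVW}.

The category $\M\otimes\Q$ of $1$-motives up to isogeny is abelian. If $G$ is a lattice or a semi-abelian variety, then $X\mapsto G(X)\otimes\Q$ is a homotopy invariant sheaf with transfers $G_\Q$, which is an exact functor of $G$ up to isogeny \cite[\S 3]{O}. Taking total complexes therefore extends $[L\to G]\mapsto[L_\Q\to G_\Q]$ to a triangulated functor
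\[\Tot:D^b(\M\otimes\Q)\to\DM(k).\]
We assume nothing else about it. We set $H^i(X,N)=H^i(X,\Tot N)$.

\subsection{Albanese varieties}\label{alb}
Let $U\in\Sm(k)$, and suppose first that $k=\bar k$. If $U$ is connected and pointed, there is a universal pointed morphism $a:U\to A_U$ to a semi-abelian variety (Serre \cite{S1}). In general, let $A_U$ be the product of these varieties over the components of $U$. The universal property says that $\varphi\mapsto\varphi\circ a$ is a bijection
\begin{equation}\label{univ}
\Hom(A_U,G)\iso G(U)/G(\pi_0(U))
\end{equation}
for every semi-abelian variety $G$.

For arbitrary $k$, this property makes $A_{U_{\bar k}}$ descend to a semi-abelian $k$-variety $A_U$, the class of $a$ being Galois invariant. Taking invariants is exact on discrete Galois modules over $\Q$. Hence this class comes from some $a\in A_U(U)\otimes\Q$, and \eqref{univ} holds over $k$ after tensoring with $\Q$.

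The map $M(U)\to M(\pi_0(U))$ has a section, given on each component by a closed point divided by its degree over $\pi_0(U)$. Let $\tilde M(U)$ be its kernel. We get a decomposition $M(U)\simeq M(\pi_0(U))\oplus\tilde M(U)$, and $a$ restricts to a morphism
\begin{equation}\label{u}
u:\tilde M(U)\to (A_U)_\Q=\Tot([0\to A_U][1]).
\end{equation}

\subsection{Three classical facts}\label{class}
Here $k=\bar k$ and $X\in\Sm(k)$.

(i) A rational map from $X$ to an abelian variety is a morphism (Weil; see \cite[4.4]{BLR}).

(ii) Let $C$ be a smooth projective connected curve with Jacobian $J$, and let $c\ne c'$ be points of $C$. Consider pairs formed by a line bundle $\cL$ of degree $0$ on $C$ and an isomorphism $t:\cL_{c'}\simeq\cL_c$. They are classified by a generalised Jacobian
\[0\to\G_m\to J'\to J\to0,\]
in which $\G_m$ consists of the pairs $(\cO,t)$ (\cite[Ch.~V]{S2}, \cite[9.2]{BLR}).

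(iii) Let $\NS(X)$ be the quotient of $\Pic(X)$ by the classes $\cL_c\otimes\cL_{c'}^{-1}$, for $C,c,c'$ as in (ii) and $\cL\in\Pic(X\times C)$. If $X$ is affine, this group is finitely generated. Indeed, by N\'eron's theorem of the base \cite{N,LN}, the Weil divisors modulo algebraic equivalence on a normal projective compactification of $X$ form a finitely generated group.

\section{The left adjoint}\label{s2}

\subsection{Effaceable classes}\label{eff}
Let $\cA$ be an abelian category and $F$ a homological functor from $D^b(\cA)$ to abelian groups. For $N\in\cA$, put $F^i(N)=F(N[i])$. A class in $F^i(N)$ is \emph{effaceable} if it is killed by some monomorphism $N\to N'$. By forming pushouts, one sees that sums of effaceable classes are effaceable, and so are their images under morphisms of $\cA$. If $F=\Hom(P,-)$ with $P\in\cA$, every class of degree $i>0$ is effaceable: a Yoneda extension is killed by its first arrow.

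\begin{lemma}\label{crit}
Let $\theta:F'\to F$ be a morphism of homological functors on $D^b(\cA)$. Suppose that $F'^i(N)\to F^i(N)$ is bijective for $i\le0$ and $N\in\cA$, and that all classes of degree $>0$ are effaceable, for both functors. Then $\theta$ is an isomorphism.
\end{lemma}

\begin{proof}
We argue by induction on $i>0$. For a monomorphism $j:N\to N'$, the kernel of $F^i(j)$ is the cokernel of $F^{i-1}(N')\to F^{i-1}(N'/N)$, and likewise for $F'$. So $\theta$ maps $\ker F'^i(j)$ bijectively onto $\ker F^i(j)$. Every class lies in such a kernel, hence $F'^i(N)\iso F^i(N)$. The five lemma extends this to bounded complexes.
\end{proof}

\subsection{The key lemma}

\begin{defn}[\cite{AB}]
A scheme $U\in\Sm(k)$ is \emph{$\NS$-local} if $\NS(U_{\bar k})=0$.
\end{defn}

\begin{lemma}\label{key}
Let $N=[L\to G]$ be a $1$-motive. Every $\xi\in H^i(U,N)$ is effaceable in each of the following cases:

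a) $U$ is \'etale over $k$ and $i\ge1$;

b) $U$ is $\NS$-local and $i\ge2$.
\end{lemma}

\begin{proof}
Suppose that a monomorphism $N_{\bar k}\to N'$ kills $\xi_{\bar k}$. By passage to the limit, it is defined over a finite extension $E/k$ over which it kills $\xi_E$. Using Weil restriction, we get a monomorphism
\[N\to R_{E/k}N_E\to R_{E/k}N'.\]
It kills $\xi$, because $H^i(U,R_{E/k}N')=H^i(U_E,N')$. So we may assume that $k=\bar k$, and then that $U$ is connected.

a) Here $H^*(U,N)$ is the cohomology of $L\otimes\Q\to G(k)\otimes\Q$. The class of a point $g\in G(k)$ is killed by the inclusion $N\to[L\oplus\Z\to G]$, where $1\in\Z$ maps to $g$.

b) Let $T\simeq\G_m^r$ be the torus of $G$. By \S\ref{class}~(i), the complex $\Tot[L\to G/T]$ consists of constant, hence flasque, Zariski sheaves on $U$. So it has no cohomology in degrees $\ge2$, and $\xi$ comes from $[0\to T]$. We are thus reduced to $N=[0\to\G_m]$, where
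\[H^i(U,N)=H^{i-1}_{\mathrm{Zar}}(U,\G_m)\otimes\Q.\]
This group is $0$ for $i>2$ since $U$ is smooth. For $i=2$ it is spanned by the classes $\xi=\cL_c\otimes\cL_{c'}^{-1}$ with $\cL\in\Pic(U\times C)$, since $U$ is $\NS$-local.

Twisting $\cL$ by a line bundle on $C$ does not change $\xi$, so we may assume that $\cL$ has degree $0$ on the fibres over $U$. Choose an open cover $(V_j)$ of $U$ and isomorphisms $t_j:\cL_{c'}|_{V_j}\simeq\cL_c|_{V_j}$. Then $\xi$ is the class of the cocycle $(t_j/t_l)$. In the group $J'$ of \S\ref{class}~(ii), the pairs $(\cL,t_j)$ define sections $g_j\in J'(V_j)$ with
\[g_j-g_l=(\cO,t_j/t_l).\]
Hence the inclusion $[0\to\G_m]\to[0\to J']$ kills $\xi$.
\end{proof}

\subsection{The adjoint on $\NS$-local schemes}

\begin{propose}\label{local}
Let $U$ be $\NS$-local, let $S=\pi_0(U)$ and let $P'\in D^b(\M\otimes\Q)$. The equality $M(S)=\Tot[\Z[S]\to0]$ and the map $u$ of \eqref{u} induce bijections
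\begin{align*}
\text{a)}&&\Hom([\Z[S]\to0],P')&\iso\Hom(M(S),\Tot P'),\\
\text{b)}&&\Hom([0\to A_U],P')&\iso\Hom(\tilde M(U)[-1],\Tot P').
\end{align*}
\end{propose}

\begin{proof}
We apply Lemma \ref{crit}, writing $F(P')$ for the right hand side. In a) we have $F^i(N)=H^i(S,N)$. In b), $F^i(N)$ is a functorial direct summand of $H^{i+1}(U,N)$. In both cases, classes of degree $>0$ are effaceable by Lemma \ref{key}. There remain the degrees $i\le0$. Let $N=[L\to G]$.

a) We have $F^i(N)=0$ for $i<0$, and
\[F^0(N)=\ker(L(S)\to G(S))\otimes\Q=\Hom([\Z[S]\to0],N).\]

b) The Zariski sheaf $L_\Q$ is constant on each component of $U$, and $L(U)=L(S)$. So $\Hom(\tilde M(U),L_\Q[i])=0$ for all $i$, and therefore $F^i(N)=\Hom(\tilde M(U),G_\Q[i])$. This vanishes for $i<0$, while \eqref{univ} gives
\[F^0(N)=(G(U)/G(S))\otimes\Q=\Hom([0\to A_U],N).\qedhere\]
\end{proof}

\subsection{The general case}

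\begin{lemma}\label{gen}
The motives of $\NS$-local schemes generate $\DM_\gm^\eff(k,\Q)$. The same holds with integral coefficients.
\end{lemma}

\begin{proof}
Let $x$ be a point of an affine $X\in\Sm(k)$. By \S\ref{class}~(iii), $\NS(X_{\bar k})$ is generated by finitely many line bundles, defined over some finite extension $E/k$. They are trivial over the semi-local ring $\cO_{X,x}\otimes_kE$, hence on $U_E$ for some open neighbourhood $U$ of $x$. On a smooth scheme, restriction to an open subset is surjective on Picard groups. So $U$ and all its open subsets are $\NS$-local.

Thus any $X\in\Sm(k)$ has a finite cover by $\NS$-local open subsets. We conclude by Mayer--Vietoris and induction on their number.
\end{proof}

\begin{thm}\label{adj}
For every $M\in\DM_\gm^\eff(k,\Q)$, there are an object $\LAlb^\Q M$ of $D^b(\M\otimes\Q)$ and a morphism $\eta_M:M\to\Tot\LAlb^\Q M$ inducing bijections
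\[\Hom(\LAlb^\Q M,P')\iso\Hom(M,\Tot P')\]
for all $P'\in D^b(\M\otimes\Q)$.
\end{thm}

\begin{proof}
By Proposition \ref{local} and Lemma \ref{gen}, it suffices to see that the objects $M$ which admit such a pair $(P,\eta)$ form a thick subcategory. Stability under shifts is clear. Given pairs for $M_1$ and $M_2$, a map $f:M_1\to M_2$ induces $g:P_1\to P_2$ with $\Tot(g)\eta_1=\eta_2f$. Extend this square to a morphism of triangles: by the five lemma, the resulting map from the cone of $f$ to $\Tot$ of the cone of $g$ has the required property. Finally, an idempotent of $M$ induces one of $P$, which splits because $D^b(\M\otimes\Q)$ is idempotent complete \cite[Th.~2.8]{BS}.
\end{proof}

\section{Full faithfulness and biduality}\label{s3}

\subsection{The case of curves}\label{curves}
If $C$ is a smooth affine curve, the Albanese map identifies $M(C)$, already integrally, with the sheaf represented by the Albanese scheme of $C$. This is an extension of $\Z[\pi_0(C)]$ by $A_C$ (\cite[Th.~3.1]{SV}, \cite[Th.~3.4.2]{V}). In particular, $u$ is an isomorphism for $U=C$. Note that $C$ is $\NS$-local.

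\begin{cor}[Voevodsky, Orgogozo]\label{ff}
The functor $\Tot$ is fully faithful, with essential image $\cT$.
\end{cor}

\begin{proof}
The objects
\begin{equation}\label{gens}
[\Z[S]\to0],\quad[0\to A_C]\qquad(S\text{ \'etale},\ C\text{ a smooth affine curve})
\end{equation}
generate $D^b(\M\otimes\Q)$. Indeed, every $1$-motive is an iterated extension of a lattice, an abelian variety and a torus. Up to isogeny, a lattice is a direct summand of some $\Z[S]$, a torus is one of some $R_{S/k}\G_m=A_{\G_m\times S}$, and an abelian variety is one of a Jacobian. A Jacobian is the quotient of some $A_C$ by a torus.

By Proposition \ref{local}, the map $\Hom(P,P')\to\Hom(\Tot P,\Tot P')$ is bijective for $P$ as in \eqref{gens} and all $P'$, hence for all $P$ and $P'$. The essential image is then thick, by idempotent completeness. It is generated by the motives of smooth affine curves, so it equals $\cT$ by Mayer--Vietoris.
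\end{proof}

In particular $\Tot$ takes values in geometric motives, and Theorem \ref{adj} provides its left adjoint. As an adjoint of a triangulated functor, $\LAlb^\Q$ is triangulated.

\subsection{Extension of scalars}

\begin{lemma}\label{bc}
Let $U\in\Sm(k)$ and let $K\supset k$ be algebraically closed.

a) If $U$ is $\NS$-local, so is $U_K$.

b) The canonical map $\varphi:A_{U_K}\to(A_U)_K$ is an isomorphism.
\end{lemma}

\begin{proof}
We may assume that $k=\bar k$ and that $U$ is connected and pointed. Below, $Y$ is the spectrum of a large enough smooth $k$-subalgebra of $K$.

a) A line bundle on $U_K$ comes from some $\cL$ on $U\times Y$. Let $y\in Y(k)$. The given bundle and $(\cL_y)_K$ belong to one family parametrised by the connected variety $Y_K$, so they are algebraically equivalent. But $\cL_y$ is algebraically trivial.

b) Let $b:U_K\to B=A_{U_K}$ be the Albanese map. The closures of the images of the sum maps $U_K^n\to B$ increase with $n$ and stabilise to a connected subgroup, which is $B$ by universality. Spread out $B$, $b$ and $\varphi$ over $Y$, so that the fibres $B_y$ are semi-abelian and one sum map is dominant on all fibres. For $y\in Y(k)$, there is a homomorphism $\psi:A_U\to B_y$ with $\psi a=b_y$. It is surjective by this dominance, and $\varphi_y\psi=1$ because $\varphi_yb_y=a$. So $\varphi_y$ is an isomorphism for all $y\in Y(k)$, and hence so is $\varphi$.
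\end{proof}

\subsection{A formula for $\LAlb^\Q$}
For $M$ geometric, put $DM=\ihom(M,\Q(1))\in\DM(k)$. We need duality for a smooth projective curve $C$: the class of the diagonal is a symmetric pairing $M(C)\otimes M(C)\to\Q(1)[2]$, which induces an isomorphism $M(C)\iso (DM(C))[2]$ (\cite[Th.~4.3.2]{V}, \cite[3.1.6]{O}). These motives generate $\cT$, by the Gysin triangle. Hence $D$ preserves $\cT$, and $a_M:M\to D^2M$ is an isomorphism for $M\in\cT$.

\begin{thm}\label{bidual}
Let $M\in\DM_\gm^\eff(k,\Q)$. Then $DM\in\cT$, and there is a natural isomorphism $D^2M\simeq\Tot\LAlb^\Q M$ carrying $a_M$ to $\eta_M$. In particular, $a_M$ induces a bijection $\Hom(D^2M,M')\iso\Hom(M,M')$ for every $M'\in\cT$.
\end{thm}

\begin{proof}
It suffices to show that $D(\eta_M)$ is an isomorphism. Indeed, put $M_1=\Tot\LAlb^\Q M\in\cT$. We then have $DM\simeq DM_1\in\cT$, and in the identity $D^2(\eta_M)\circ a_M=a_{M_1}\circ\eta_M$ the maps $D^2(\eta_M)$ and $a_{M_1}$ are invertible.

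By Lemma \ref{gen} we may take $M=M(U)$ with $U$ $\NS$-local. By Proposition \ref{local}, we must then show that $DW=0$, where $W$ is the cone of $u$; this is a geometric motive. The cohomology sheaves of $DW$ are associated to the homotopy invariant presheaves with transfers
\[Y\mapsto\Hom(M(Y)\otimes W,\Q(1)[i]).\]
It is enough to see that these presheaves vanish on function fields \cite[11.2]{MVW} or, by a transfer argument, on their algebraic closures $K$.

Extension of scalars to $K$ is an exact functor on sheaves with transfers, computed by passage to the limit over the smooth subalgebras of $K$ (see \cite{Su}). It takes $M(X)$ to $M(X_K)$ and $G_\Q$ to $(G_K)_\Q$. The value of our presheaf at $K$ is
\[\Hom_{\DM(K)}(W_K,\Q(1)[i]).\]
Indeed, with $M(X)$ in place of $W$ both groups are $H^{i-1}(X_K,\G_m)\otimes\Q$, and the case of any geometric motive follows by d\'evissage.

By Lemma \ref{bc}, $W_K$ is the cone of the map $u$ attached to the $\NS$-local $K$-scheme $U_K$. Proposition \ref{local}~b) and Corollary \ref{ff}, applied over $K$, give $\Hom(W_K,\Tot P')=0$ for all $P'$. It remains to take $P'=[0\to\G_m][i]$.
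\end{proof}

\section{Integral coefficients}\label{s4}

\subsection{Statement of the theorem}
Let $\DM_{-,\et}^\eff(k)$ be the category of \'etale motivic complexes with coefficients in $\Z[1/p]$. Let $\alpha:\cF\mapsto\cF_\et[1/p]$ be the change of topology functor, and let $\cT_\et$ be the subcategory generated by the $\alpha M(C)$, for $C$ a smooth curve. We write $D_\Nis$ and $D_\et$ for $\ihom(-,\Z(1))$ in the two topologies.

Now put $\Tot[L\to G]=[L[1/p]\to G[1/p]]$. Following \cite[\S 1.9]{BK}, $\M[1/p]$ is an exact category, in which a short sequence is exact when its total complex of \'etale sheaves is acyclic (see also \cite{Be}). So $\Tot$ extends to $D^b(\M[1/p])$. The next statement gathers \cite[Th.~2.1.2, \S 5 and Th.~6.2.1]{BK}.

\begin{thm}\label{int}
a) $\Tot:D^b(\M[1/p])\to\cT_\et$ is an equivalence.

b) For $M\in\DM_\gm^\eff(k,\Z)$, the objects $\alpha D_\Nis M$ and $D_\et\alpha D_\Nis M$ lie in $\cT_\et$. So there is a functor $\LAlb$ with $\Tot\LAlb=D_\et\alpha D_\Nis$, and evaluation gives a natural map $a_M:\alpha M\to\Tot\LAlb M$.

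c) The induced map $\Hom(\LAlb M,P')\to\Hom(\alpha M,\Tot P')$ is bijective after tensoring with $\Q$.
\end{thm}

We shall use the following remark. In either topology, if $M$ is geometric and $\cF$ is bounded, then
\begin{equation}\label{rat}
\Hom(M,\cF)\otimes\Q=\Hom_{\DM(k)}(M\otimes\Q,\cF\otimes\Q).
\end{equation}
For the motive of a smooth scheme this holds because cohomology commutes with filtered colimits, and the general case follows by d\'evissage.

The treatment of torsion in \S\ref{pa} and the remarks on stalks in \S\ref{pb} follow the ideas of \cite{BK}; we include the arguments.

\subsection{Proof of a)}\label{pa}
Let $\cP\subset D^b(\M[1/p])$ be the subcategory generated by the permutation lattices $\Z[S]$. Below, $n$ is a positive integer prime to $p$.

\emph{Step 1. $\cP$ contains all lattices.} For a finite group $\Gamma$, the bounded derived categories of $\Gamma$-lattices and of finitely generated $\Gamma$-modules agree. We must see that permutation modules generate them. For any lattice $L$, some $L\oplus L'$ has finite index in a free module, so it suffices to treat a finite $\ell$-primary module. Such a module is a direct summand of one induced from an $\ell$-Sylow subgroup. Over that subgroup, it is an iterated extension of copies of the cone $\Z/\ell$ of $\ell:\Z\to\Z$.

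\emph{Step 2. $\cP$ contains the cone $P/n$ of multiplication by $n$ on any object $P$.} We must see that $n$ is invertible on $P$ modulo $\cP$, and we may take $P=[0\to G]$. Let $L_0$ be a lattice mapping onto the $n$-torsion of $G$, with kernel $L_1$. Multiplication by $n$ factors as
\[[0\to G]\to[L_0\to G]\xrightarrow{(0,n)}[0\to G].\]
The first map has cone $[L_0\to0]$ and the second has fibre $[L_1\to0]$, so Step 1 applies.

It follows that the objects \eqref{gens} generate $D^b(\M[1/p])$. Indeed, the quotient by the subcategory they generate is $\Q$-linear, hence is $0$ by the argument of Corollary \ref{ff}.

\emph{Step 3. Full faithfulness.} Consider
\[\theta:\Hom(P,P')\to\Hom(\Tot P,\Tot P').\]
All of \S\ref{eff} is valid in an exact category, using admissible monomorphisms, and the monomorphisms constructed in Lemma \ref{key} are admissible. The proof of part a) of that lemma works unchanged for \'etale cohomology with $p$ inverted. The proof of Proposition \ref{local}~a) thus shows that $\theta$ is bijective for $P=[\Z[S]\to0]$, hence for $P\in\cP$. Likewise, by \S\ref{curves} and \eqref{rat}, the proof of Proposition \ref{local}~b) applies to $\theta\otimes\Q$ for $P=[0\to A_C]$. So $\theta\otimes\Q$ is bijective for all $P$.

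Now $\theta$ maps the exact sequence
\[0\to\Hom(P,P')/n\to\Hom(P/n,P'[1])\to{}_n\Hom(P,P'[1])\to0\]
to its analogue for $\Tot P$ and $\Tot P'$, bijectively in the middle by Step 2. So $\theta$ is always injective modulo $n$ and surjective on $n$-torsion. Given $y$ in its target, write $ny=\theta(x)$ for some $n$. Then $x=nx'$, and $y-\theta(x')$ is $n$-torsion, so $y$ is in the image. Thus $\theta$ is always surjective. The exact sequences now show that it is bijective on $n$-torsion. Its kernel, being torsion, is $0$.

\emph{Step 4. Essential image.} An idempotent $f/p^r$ of $\M[1/p]$ splits through the image of $f$. Hence $D^b(\M[1/p])$ is idempotent complete \cite[Th.~2.8]{BS}, and its image is $\cT_\et$ as in Corollary \ref{ff}.\qed

\subsection{Proof of b) and c)}\label{pb}
Let $\cF$ be a homotopy invariant \'etale sheaf of $\Z[1/p]$-modules with transfers. For $Y$ smooth and connected, $\cF(Y)$ injects into $\cF(k(Y))$ \cite[Lect.~11]{MVW}. The latter injects into $\cF(\overline{k(Y)})$, by the sheaf property and, for inseparable extensions, by transfers. So exactness can be tested on algebraically closed fields $K$. Moreover, any morphism between two such sheaves respects transfers, since a finite correspondence from $\Spec K$ is a linear combination of points.

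Call $\cF$ \emph{discrete} if $\cF(\bar k)$ is finitely generated over $\Z[1/p]$ and $\cF(\bar k)\iso\cF(K)$ for all $K$. Then $\cF$ is the sheaf attached to the Galois module $\cF(\bar k)$, so it has a resolution by two lattices and lies in $\cT_\et$.

For the first claim of b), Lemma \ref{gen} allows us to take $M=M(U)$ with $U$ $\NS$-local. Then $\alpha D_\Nis M$ has two cohomology sheaves, $\cF^1$ and $\cF^2$, associated to
\[Y\mapsto\cO^*(U\times Y)[1/p]\quad\text{and}\quad Y\mapsto\Pic(U\times Y)[1/p].\]
Let $A=A_U$. Let $\Lambda$ be the geometric character group of its torus, and $B$ the dual of its abelian quotient. The Weil--Barsotti formula \cite[Ch.~VII]{S2} gives an exact sequence
\begin{equation}\label{wb}
0\to\Hom(A_K,\G_m)\to\Lambda\to B(K)\to\Ext(A_K,\G_m)\to0,
\end{equation}
in which $\Lambda$ maps into $B(\bar k)$. By Lemma \ref{bc}, $U_K$ is $\NS$-local and \eqref{univ} holds for $U_K$ and $A_K$.

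The quotient of $\cF^1$ by $R_{\pi_0(U)/k}\G_m[1/p]$ has value $\Hom(A_K,\G_m)[1/p]$ at $K$, by \eqref{univ}. It is discrete by \eqref{wb}, so $\cF^1\in\cT_\et$.

Next, the map $a^*:\Ext(A_K,\G_m)\to\Pic(U_K)$ is bijective. If $a$ lifts to an extension of $A_K$, then \eqref{univ} splits that extension, whence injectivity. For surjectivity, return to the proof of Lemma \ref{key}~b). The sections $g_j$ glue to a morphism $g:U_K\to J$, and $\xi$ is, up to sign, the pull-back of the $\G_m$-torsor $J'$ by $g$. This torsor is translation invariant, and $g$ factors through $a$ up to a translation on each component. So $\xi$ is in the image of $a^*$.

Pulling back the Poincar\'e bundle gives a morphism $B[1/p]\to\cF^2$ over $\bar k$. It does not depend on the base points chosen in $U_{\bar k}$, so it is defined over $k$. By the above and \eqref{wb}, it is an epimorphism with discrete kernel. Hence $\cF^2\in\cT_\et$, and $\alpha D_\Nis M\in\cT_\et$.

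For a smooth curve $C$, the map $\alpha D_\Nis M(C)\to D_\et\alpha M(C)$ is an isomorphism, by Hilbert's theorem 90 and the vanishing of $H^i_\et(C_K,\G_m)$ for $i\ge2$. So $D_\et$ preserves $\cT_\et$, which completes the proof of b).

Finally, \eqref{rat} shows that $-\otimes\Q$ carries $D_\Nis$ and $D_\et$ to $D$, and the map $a_M$ of b) to the biduality map. Thus c) follows from a) and Theorem \ref{bidual}.\qed

\end{document}
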